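\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The smallest singular value of an arbitrary square matrix\\ perturbed by continuous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ matrix whose i.i.d.\ entries have zero mean, unit variance and a bounded density, and let $M$ be any real matrix. For Gaussian entries, Sankar, Spielman and Teng proved in 2006 that $\Prob(s_n(A+M)\le \eps n^{-1/2})\le C\eps$ with $C$ independent of $M$. We prove this for every such $A$, which answers a question of Tikhomirov, and we show that the best constant is $1+o(1)$. More precisely, the probability equals $1-e^{-\rho\eps-\rho^2\eps^2/2}+o(\eps)$ as $n\to\infty$, uniformly in $M$ and $\eps>0$, where $\rho=\rho(M)\in[0,1]$ is explicit.
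\end{abstract}

\section{Introduction}

The smallest singular value $s_n$ of a square matrix is its distance to the set of singular matrices, and it controls the accuracy with which a linear system can be solved. Von Neumann and Goldstine~\cite{vNG} proposed to study it for random matrices. For a standard Gaussian matrix, Edelman~\cite{E} proved that the distribution function of $\sqrt n\,s_n$ converges to
$$
F(t)=1-e^{-t-t^2/2},\qquad t\ge0 .
$$
Rudelson and Vershynin~\cite{RV1,RV2} found the order $n^{-1/2}$ for subgaussian entries, and Tao and Vu~\cite{TV1} extended Edelman's law to entries with sufficiently many moments. With only two moments, the lower bound of order $n^{-1/2}$ is due to Rebrova and Tikhomirov~\cite{RT} and the upper bound to Tatarko~\cite{Ta}. For the sharp constant in the lower tail of centered matrices see~\cite{SSS} and, for sign matrices,~\cite{G,HC}.

A matrix met in a computation is not pure noise. In the smoothed analysis of Spielman and Teng~\cite{ST} it is modelled as $A+M$, where $A$ is random and $M$ is an arbitrary input. The basic estimate of this theory is due to Sankar, Spielman and Teng~\cite{SST}: for Gaussian $A$ and every $M$,
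\begin{equation}\label{sst}
\Prob\big(s_n(A+M)\le \eps n^{-1/2}\big)\le C\eps,\qquad \eps>0 .
\end{equation}
They conjectured that one can take $C=1$, and this was proved in~\cite{BKMS}. Both proofs rest on rotation invariance. For general noise, the estimates of~\cite{TV2,J,LTV,JSS} depend on the size of $M$, as they must when the entries have atoms. A bounded density by itself easily gives~\eqref{sst} with $C$ of order $\sqrt n$. Tikhomirov~\cite{Ti1} obtained a constant $C$ when the three-dimensional marginals of the rows have densities with fast polynomial decay, which covers log-concave rows. He asked (see~\cite[Section~5]{Ti2}) whether~\eqref{sst} holds for all i.i.d.\ entries with zero mean, unit variance and bounded density.

Our first theorem gives a positive answer. The entries need not be identically distributed, and their means are arbitrary.

\begin{theorem}\label{thm1}
Let $B$ be an $n\times n$ matrix with independent real entries whose variances are at most $1$ and whose densities are bounded by $K$. Then for every $\eps>0$
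$$
\Prob\big(s_n(B)\le \eps n^{-1/2}\big)\le \Prob\big(\hs{B^{-1}}\ge \sqrt n/\eps\big)\le 2\,\E\sum_{\alpha=1}^n\frac{\eps^2}{n s_\alpha(B)^2+\eps^2}\le C\eps,
$$
where $C$ depends only on $K$.
\end{theorem}

The second theorem determines the distribution for every input. For a real $n\times n$ matrix $M$ put
$$
f_M(x)=\tr\,(M^tM+nx)^{-1},\qquad \rho(M)^2=\inf\{x>0:\ f_M(x)\le1\}.
$$
Then $0\le\rho(M)\le1=\rho(0)$. For example, $\rho(z\sqrt n\,\mathrm{Id})^2=\max(1-z^2,0)$.

\begin{theorem}\label{thm2}
Let $\xi$ be a real random variable with zero mean, unit variance and bounded density, and let $A$ be an $n\times n$ matrix of independent copies of $\xi$. There is a sequence $\delta_n\to0$, depending only on the law of $\xi$, such that for every real $n\times n$ matrix $M$ and every $\eps>0$
$$
\Big|\Prob\big(s_n(A+M)\le \eps n^{-1/2}\big)-F\big(\rho(M)\,\eps\big)\Big|\le\delta_n\,\eps .
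$$
\end{theorem}

Since $F(t)\le t$ and $F'(0)=1$, the best constant in~\eqref{sst} is $1+o(1)$ for every such $\xi$, and $M=0$ is asymptotically a worst input. Theorem~\ref{thm2} also shows, for entries with bounded density, exactly when the upper bound of~\cite{RV1,Ta} survives a shift: $\sqrt n\,s_n(A+M_n)$ is bounded in probability if and only if $\liminf\rho(M_n)>0$. Edelman's law for shifted matrices has been approached through Dyson Brownian motion~\cite{CL}, under regularity assumptions on the shift. Here nothing is assumed about $M$, and the error is small relative to $\eps$ at all scales.

A bounded density is necessary for~\eqref{sst}, as the case $n=1$ shows. Some moment assumption is necessary as well.

\begin{prop}\label{counter}
There is a random variable $\xi$ with bounded density and with $\E|\xi|^p<\infty$ for all $0<p<1$ such that for every $n$ one can find $M$ and $\eps>0$ with $\Prob(s_n(A+M)\le\eps n^{-1/2})\ge \eps\sqrt n/8$.
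\end{prop}

We do not know whether a moment of order $p\in[1,2)$ suffices for~\eqref{sst}, and we obtain no rate for $\delta_n$.

Let us outline the proofs. The sum in Theorem~\ref{thm1} can be written as $\sum_i\kappa_i$, where $\kappa_i$ is an explicit function of the $i$-th row once the other rows are fixed. The expectation of a single $\kappa_i$ may be as large as $\eps n^{-1/2}$, so the task is to show that not all rows can be bad together. This is also the theme of~\cite{Ti1}. We compare $\kappa_i$ with the \emph{square root} of the same quantity at a random scale, at which the matrix has a bounded number of small singular values. At this scale the sum over $i$ is bounded deterministically, and the Cauchy--Schwarz inequality saves the factor $\sqrt n$. The comparison deteriorates when the normal to the other rows is close to a coordinate vector. We control this by repeating the argument for columns.

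For Theorem~\ref{thm2} we use the idea of Tao and Vu~\cite{TV1} of sampling columns of the inverse. It replaces $A+M$ by a much smaller Gaussian matrix with an unknown shift. We remove that shift by splitting the Gaussian noise in two, and we recover the scale $\rho(M)$ from a version of the Dozier--Silverstein equation~\cite{DS} valid for arbitrary $M$ just above the microscopic scale. Very small $\eps$ are treated by expressing the event through a single row, as in~\cite{SSS}.

\section{Preliminaries}

Rows and columns of matrices are both regarded as vectors. We write $\norm\cdot$ for the Euclidean and operator norms, $\hs\cdot$ for the Hilbert--Schmidt norm, and $\ip\cdot\cdot$ for the inner product of vectors or of matrices. For positive semidefinite $T$ let $\norm x_T^2=\ip x{Tx}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the bound $K$ for the densities. The symbols $o_P$ and $O_P$ refer to convergence to zero and to boundedness in probability. All random matrices that we invert have full rank almost surely. For a square matrix $B$ and $\eta>0$ let
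$$
N_B(\eta)=\eta^2\tr\,(B^tB+\eta^2)^{-1}=\sum_\alpha\frac{\eta^2}{s_\alpha(B)^2+\eta^2}.
$$

We need two facts from linear algebra. Let $B$ be a rectangular matrix with $i$-th row $r$, and let $B_i$ be $B$ without this row. The Schur complement formula gives
\begin{equation}\label{schur}
\eta^2\big((BB^t+\eta^2)^{-1}\big)_{ii}=\frac1{1+\norm r_T^2},\qquad T=(B_i^tB_i+\eta^2)^{-1}.
\end{equation}
This quantity increases with $\eta$. By interlacing, deleting a row raises $\eta^2\tr(B^tB+\eta^2)^{-1}$ by a number in $[0,1]$. Next, let the rows of an invertible matrix $Y$ be split into two blocks $Y_1,Y_2$. Let the columns of $V$ form an orthonormal basis of $\ker Y_2$, and let $Y_2^+=Y_2^t(Y_2Y_2^t)^{-1}$. Then
\begin{equation}\label{block}
Y^{-1}=\big[\,0,\ Y_2^+\,\big]+V(Y_1V)^{-1}\big[\,\mathrm{Id},\ -Y_1Y_2^+\,\big].
\end{equation}

Our small ball estimates come from the following result.

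\begin{theorem}[\cite{RV3}]\label{rv}
If a random vector has independent coordinates with densities bounded by $K$, then its orthogonal projection onto any $m$-dimensional subspace has density bounded by $(C_0K)^m$, where $C_0$ is an absolute constant.
\end{theorem}

In the next two lemmas $X$ is such a vector, $v$ is a unit vector, and $U\subset\R$ is a Borel set of Lebesgue measure $|U|\le\infty$.

\begin{lemma}\label{ball}
Let $Q$ be a matrix with $h^2:=\hs Q^2\ge7\norm Q^2>0$. For every vector $w$ and $s>0$,
$$
\Prob\big(\ip Xv\in U,\ \norm{QX+w}\le s\big)\lesssim\min(1,|U|)\,\min(1,s/h)^6 .
$$
In particular, $\E\norm{QX+w}^{-p}\lesssim h^{-p}$ for $p=2,4$.
\end{lemma}

\begin{proof}
For $s\ge h$ apply Theorem~\ref{rv} with $m=1$. Let $s<h$, and let $\Pi$ be the orthogonal projection onto $(Qv)^\perp$. The singular value decomposition of $\Pi Q$ gives
$$
\norm{QX+w}^2\ge\sum_\alpha\lambda_\alpha y_\alpha^2,\qquad y_\alpha=\ip X{u_\alpha}+w_\alpha,
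$$
where the $u_\alpha$ are orthonormal and orthogonal to $v$, $0<\lambda_\alpha\le\norm Q^2$, and $h_0^2:=\sum\lambda_\alpha\ge 6h^2/7\ge6\norm Q^2$. The vector $(6\lambda_\alpha/h_0^2)$ has coordinates in $[0,1]$ with sum $6$. Hence it is a convex combination of indicators of six-element sets $I$. If $\norm{QX+w}\le s$, then by Markov's inequality the sets $I$ with $\sum_{\alpha\in I}y_\alpha^2\le12s^2/h_0^2$ carry at least half of the weight. So our probability is at most
$2\max_I\Prob(\ip Xv\in U,\ \sum_{\alpha\in I} y_\alpha^2\le12s^2/h_0^2)$. Now use Theorem~\ref{rv} with $m=6$ and $m=7$.
\end{proof}

The next lemma shows that the cost of a large deviation and the cost of a small ball multiply. Put $\sigma(v)=(1-\norm v_\infty^2)^{1/2}$.

\begin{lemma}\label{product}
Assume also that the coordinates of $X$ have variances at most $1$ and that $\sigma(v)>0$. Let $T$ be positive semidefinite with $h^2:=\tr T\ge15\norm T>0$, and let $\ell^2=h^2+\norm{\E X}_T^2$. Then $\E\norm X_T^2\le\ell^2$, and for $0<s\le\ell/2$
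$$
\Prob\big(\ip Xv\in U,\ \norm X_T\le s\big)\lesssim\min\Big(1,\frac{|U|}{\sigma(v)}\Big)\,\frac{h^2}{\ell^2}\,\min(1,s/h)^6 .
$$
In particular, $\Prob(\norm X_T\le s)\lesssim s^6/(\ell^2h^4)$ for all $s>0$.
\end{lemma}

\begin{proof}
The bound on $\E\norm X_T^2$ is clear. If $\ell\le2h$, the main estimate follows from Lemma~\ref{ball}. Let $\ell>2h$. Order the coordinates so that $|v_1|\ge|v_2|\ge\cdots$, and group them into pairs $\{1,2\},\{3,4\},\dots$, adding a dummy coordinate if necessary. Split each pair between two sets $J_1$ and $J_2$. Choosing greedily, we can keep the two sums $\sum_{j\in J_a}T_{jj}$ within $\norm T$ of each other. Then for $a=1,2$
$$
\norm{v_{J_a}}^2\ge v_2^2+v_4^2+\dots\ge\sigma(v)^2/2,\qquad \sum_{j\in J_a}T_{jj}\ge\frac{7h^2}{15}\ge7\norm T .
$$
If $\norm X_T\le\ell/2$, then $\norm{X-\E X}_T\ge\ell/3$, so $\norm{(X-\E X)_{J_a}}_T\ge\ell/6$ for some $a$. For each $a$ this event depends only on $X_{J_a}$ and has probability at most $36h^2/\ell^2$. Condition on $X_{J_a}$ and apply Lemma~\ref{ball} to the remaining coordinates. The last assertion follows by taking $U=\R$, and it is trivial for $s>\ell/2$.
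\end{proof}

In the following two lemmas $a$ is a vector, of any dimension, of independent copies of the variable $\xi$ from Theorem~\ref{thm2}.

\begin{lemma}\label{quad}
There is a non-increasing function $\delta(t)$, tending to $0$ as $t\to\infty$ and depending only on $\xi$, with the following property. Let $0\le R\le\mathrm{Id}$, $t=\tr R\ge9$, and let $E$ be a subspace of dimension at most $2$. Then there is a random variable $\Delta\ge0$ with $\E\Delta^2\le\delta(t)\,t$ such that
$$
\big|\ip a{R(y+\lambda a)}-\lambda t'\big|\le\Delta\,\norm{y+\lambda a}_R
$$
simultaneously for all $y\in E$, $\lambda\in\R$ and $t'\in[t-1,t+1]$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $R^{1/2}E$. Put $\alpha=\norm{\Pi R^{1/2}a}$, $\beta=\norm{(\mathrm{Id}-\Pi)R^{1/2}a}$ and $z=R^{1/2}(y+\lambda a)$. Then $\ip{R^{1/2}a}z=\ip{\Pi R^{1/2}a}{z}+\lambda\beta^2$ and $|\lambda|\beta\le\norm z$. So we may take $\Delta=\alpha+(|\beta^2-t|+1)/\beta$.

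We have $\E\alpha^2\le2$. Also $\beta^2=\ip a{R'a}$, where $0\le R'\le\mathrm{Id}$ and $t-2\le\tr R'\le t$. The off-diagonal part of this quadratic form has variance at most $2t$. Truncation at a level $u$ shows that the centered diagonal part has $L^1$ norm at most $u\sqrt t+2t\,\E\xi^2\one_{|\xi|>u}$. Hence $\beta^2/t\to1$ in probability as $t\to\infty$, uniformly in $R$ and $E$. By Lemma~\ref{ball}, $t/\beta^2$ is bounded in $L^2$, so $\E(t/\beta^2)\to1$. Therefore $\E[(\beta^2-t)^2/\beta^2]\le t\,(\E(t/\beta^2)-1)=o(t)$.
\end{proof}

\begin{lemma}\label{equi}
Fix $H>0$ and a continuous, compactly supported function $\Psi$ on $\R\times[0,\infty)$. Let $d=\ip av+d_0$ and $q=\norm{Qa+w}$, where $\norm v=1$, $\norm v_\infty^2\le1/2$ and $\hs Q^2\le H$. Then $\eps^{-1}\E\Psi(d/\eps,q)$ converges as $\eps\to0$, uniformly in $v,d_0,Q,w$ and in the dimensions.
\end{lemma}

\begin{proof}
By Theorem~\ref{rv}, $\eps^{-1}|\E\Psi(d/\eps,q)|\lesssim\int\sup_q|\Psi(z,q)|\,dz$. By the Stone--Weierstrass theorem it is thus enough to treat $\Psi(z,q)=\psi(z)e^{-sq^2}$, where $s\ge0$ and $\psi$ is bounded and compactly supported. For this it suffices to show that the measures $U\mapsto\E\, e^{-sq^2}\one_{d\in U}$ have equicontinuous densities. We show that their Fourier transforms have uniformly small tails in $L^1$.

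Let $\phi$ be the characteristic function of $\xi$. Write $e^{-sq^2}=\E_g\exp(i\sqrt{2s}\ip g{Qa+w})$ with a standard Gaussian vector $g$. The Fourier transform at $t$ is then at most $\E_g\prod_j|\phi(tv_j+\theta_j)|$ in modulus, where $\theta=\sqrt{2s}\,Q^tg$ and $\E\norm\theta^2\le2sH$. Since $\phi\in L^2$ and $|\phi(x)|\le e^{-c\min(x^2,1)}$ for some $c>0$, the function
$$
\tau(u)=\sup_{p\ge2}\ \sqrt p\int_{|x|\ge u/\sqrt p}|\phi(x)|^p\,dx
$$
is finite and tends to $0$ as $u\to\infty$. By H\"older's inequality,
$$
\int_{|t|\ge2u}\prod_j|\phi(tv_j+\theta_j)|\,dt\le\prod_{j:\,v_j\ne0}\Big(\int_{|t|\ge2u}|\phi(tv_j+\theta_j)|^{1/v_j^2}dt\Big)^{v_j^2}.
$$
Each integral on the right is at most $\tau(0)$, and it is at most $\tau(u)$ if $|\theta_j|\le u|v_j|$. The remaining indices satisfy $\sum v_j^2\le\norm\theta^2/u^2$. Averaging over $g$, we obtain a bound that tends to $0$ uniformly as $u\to\infty$.
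\end{proof}

Finally, we use a comparison theorem for Gaussian matrices. The square case is the real version~\cite{BKMS} of a theorem of \'Sniady~\cite{Sn}. The case $M_1=0$ goes back to Perlman and Olkin~\cite{PO}; see also~\cite{BGKS}.

\begin{theorem}\label{compare}
Let $M_1,M_2$ be real $m\times k$ matrices with $s_\alpha(M_1)\le s_\alpha(M_2)$ for all $\alpha$, and assume that $m=k$ or $M_1=0$. Let $\Gamma$ have independent standard Gaussian entries. Then the vector of singular values of $M_2+\Gamma$ stochastically dominates that of $M_1+\Gamma$.
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Let $r_i$ be the $i$-th row of $B$, let $B_i$ be $B$ without this row, and let $v_i$ be a unit vector in $\ker B_i$, chosen as a function of $B_i$. Put
$$
d_i=\ip{r_i}{v_i},\qquad T_i(\eta)=(B_i^tB_i+\eta^2)^{-1},\qquad N_i(\eta)=\eta^2\tr T_i(\eta),\qquad \kappa_i(\eta)=\frac1{1+\norm{r_i}_{T_i(\eta)}^2}.
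$$
By~\eqref{schur} and interlacing,
$$
N_B(\eta)=\sum_i\kappa_i(\eta),\qquad N_B\le N_i\le N_B+1,\qquad \kappa_i(\eta)\le\frac{\eta^2}{\eta^2+d_i^2}.
$$
The sum in the theorem is $N_B(\eta)$ with $\eta=\eps/\sqrt n$. Since $N_B(\eta)\ge x/(1+x)$ for $x=\eta^2\hs{B^{-1}}^2$, it remains to show that $\E N_B(\eta)\lesssim\eps$. As $d_i$ has a bounded density, $\E\kappa_i(\eta)\lesssim\eta$. This settles the case $n\le16$, and we assume $n\ge17$.

The function $N_i$ increases continuously from $1$ to $n$. Define $\eta_i$ by $N_i(\eta_i)=16$, and with $T=T_i(\eta_i)$ set
$$
h_i^2=\tr T=16\norm T,\qquad R_i^2=1+\norm{r_i}_T^2,\qquad L_i^2=1+h_i^2+\norm{\E r_i}_T^2,\qquad W_i=1+\frac{\min(1,h_i)}{\sigma(v_i)}.
$$
The quantities $\eta_i,h_i,L_i,W_i$ depend only on $B_i$. If $\eta_{i_0}$ is the largest of the $\eta_i$, then
$$
\sum_iR_i^{-2}=\sum_i\kappa_i(\eta_i)\le N_B(\eta_{i_0})\le N_{i_0}(\eta_{i_0})=16 .
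$$
Jensen's inequality gives $\E(R_i^{-2}\mid B_i)\ge L_i^{-2}$, and therefore
\begin{equation}\label{budget}
\sum_i\E L_i^{-2}\le16 .
\end{equation}
This is the only information we need on the joint behavior of the rows. The next lemma compares the scales $\eta$ and $\eta_i$.

\begin{lemma}\label{onerow}
On the event $\{\eta\le\eta_i\}$, for every $0<S\le\infty$,
$$
\E\big(\kappa_i(\eta)\one_{R_i\le S}\mid B_i\big)\lesssim\eta\,W_i\,\frac{\min(L_i,S)}{L_i^2}.
$$
\end{lemma}

\begin{proof}
We drop the index $i$. By monotonicity, $\kappa(\eta)\le R^{-2}$. Thus on $\{R\ge s\}$ we have $\kappa(\eta)\le g_s(d)$, where $g_s(x)=\min(s^{-2},\eta^2/x^2)$ and $\int g_s=4\eta/s$. Since $d$ has a bounded conditional density, the event $\{L/8\le R\le S\}$ contributes $\lesssim\eta/L$, and it is empty unless $S\ge L/8$.

The rest is covered by the events $\{s\le R<2s\}$, where $s\in\{1,2,4,\dots\}$, $s<L/8$ and $s\le S$. For such $s$ the number $\ell=(L^2-1)^{1/2}$ satisfies $\ell\ge L/2\ge4s$. By Lemma~\ref{product}, such an event contributes
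$$
\lesssim\frac\eta s\cdot\frac{h^2\min(1,s/h)^6}{\sigma(v)L^2}\le\frac{\eta\min(h,s)}{\sigma(v)L^2}\le\frac{\eta Ws}{L^2}.
$$
In the last step we used $\min(h,s)\le s\min(1,h)$ for $s\ge1$. Summing over $s$ finishes the proof.
\end{proof}

To bound the loss $W_i$, we use the randomness of the columns.

\begin{lemma}\label{loss}
For every $i$ one has $\E W_i^4\lesssim1$.
\end{lemma}

\begin{proof}
Let $c_j$ be the $j$-th column of $B_i$, and let $B_{ij}$ be the square matrix obtained from $B_i$ by deleting it. Put $T_{ij}(\eta)=(B_{ij}B_{ij}^t+\eta^2)^{-1}$, and define $\eta_{ij}$ by $\eta_{ij}^2\tr T_{ij}(\eta_{ij})=15$. Since $\eta^2\tr T_{ij}(\eta)\ge N_i(\eta)-1$, we have $\eta_{ij}\le\eta_i$. With $T=T_{ij}(\eta_{ij})$ let
$$
h_{ij}^2=\tr T\ge15\norm T,\qquad \ell_{ij}^2=h_{ij}^2+\norm{\E c_j}_T^2,\qquad y_j=\norm{c_j}_T .
$$
Then $h_i\le2h_{ij}$. Formula~\eqref{schur}, applied to $B_i^t$, gives
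$$
(v_i)_j^2\le\eta_{ij}^2\,T_i(\eta_{ij})_{jj}=\frac1{1+y_j^2}\le\eta_i^2\,T_i(\eta_i)_{jj}.
$$
In particular, $\sum_j(1+y_j^2)^{-1}\le16$.

If $\sigma(v_i)^2\ge1/2$, then $W_i\le3$. Otherwise let $j$ be the index of the coordinate of $v_i$ of largest modulus. Then $y_j<1$ and $\sigma(v_i)^2\ge y_j^2/2$. Hence
$$
W_i^4\lesssim1+\sum_j\min(1,h_{ij})^4\,y_j^{-4}\one_{y_j<1}.
$$
Condition on $B_{ij}$. If $\ell_{ij}\le1$, the $j$-th term has expectation $\lesssim1$ by Lemma~\ref{ball}. If $\ell_{ij}>1$, the last assertion of Lemma~\ref{product} bounds its expectation by a constant times $\sum_s s^2/\ell_{ij}^2\lesssim\ell_{ij}^{-2}$, where $s$ runs over $1,\frac12,\frac14,\dots$. In both cases the expectation is
$$
\lesssim(1+\ell_{ij}^2)^{-1}\le\E\big((1+y_j^2)^{-1}\mid B_{ij}\big),
$$
by Jensen's inequality. Summing over $j$ proves the lemma.
\end{proof}

We collect the outcome in a form that will also serve in the next section.

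\begin{prop}\label{main}
Let $\eta=\eps/\sqrt n$, $\kappa_i=\kappa_i(\eta)$ and $N'=\sum_i\kappa_i\one_{\eta>\eta_i}$. Let $H>0$, and for each $i$ let $\mathcal E_i$ be an event determined by $B_i$. Then
\begin{itemize}
\item[\textup{(i)}] $\E (N')^2\lesssim\eps^2$;
\item[\textup{(ii)}] $\sum_i\E\,\kappa_i\one_{\eta\le\eta_i}\one_{\mathcal E_i}\lesssim\eps\max_i\Prob(\mathcal E_i)^{1/4}$;
\item[\textup{(iii)}] $\sum_i\E\,\kappa_i\one_{\eta\le\eta_i}\one_{\kappa_i\ge H/n}\lesssim\eps H^{-1/4}$.
\end{itemize}
\end{prop}

\begin{proof}
If $\eta>\eta_i$, then $\tr T_i(\eta)\ge16\norm{T_i(\eta)}$, and Lemma~\ref{ball} gives $\E(\kappa_i\mid B_i)\lesssim\eta^2/N_i(\eta)$. Since $N'\le N_B(\eta)\le N_i(\eta)$, we get $\E(N')^2\le\sum_i\E\,N_i(\eta)\kappa_i\one_{\eta>\eta_i}\lesssim n\eta^2$.

By Lemma~\ref{onerow} with $S=\infty$ and H\"older's inequality, the sum in (ii) is
$$
\lesssim\eta\Big(\sum_i\E L_i^{-2}\Big)^{1/2}\Big(\sum_i\E W_i^4\Big)^{1/4}\Big(\sum_i\Prob(\mathcal E_i)\Big)^{1/4}.
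$$
Now apply~\eqref{budget} and Lemma~\ref{loss}.

In (iii) we have $R_i\le S:=\sqrt{n/H}$. Since $\min(L_i,S)\le\sqrt{L_iS}$, the sum is
$$
\lesssim\eta\sqrt S\,\Big(\sum_i\E L_i^{-2}\Big)^{3/4}\Big(\sum_i\E W_i^4\Big)^{1/4}\lesssim\eps H^{-1/4}.\qedhere
$$
\end{proof}

Part (i), together with part (ii) for the sure events $\mathcal E_i$, gives $\E N_B(\eta)\lesssim\eps$. This proves Theorem~\ref{thm1}.\qed

\medskip
The argument also shows that the mass of $B^{-1}$ is spread over its columns.

\begin{cor}\label{flat}
Let $g_1,\dots,g_n$ be the columns of $B^{-1}$. Then $n^{-1}\sum_i\norm{g_i}^2\one_{\norm{g_i}^2>H}\to0$ in probability as $H\to\infty$, uniformly over $n\ge17$ and over all $B$ as in Theorem~\ref{thm1}. The same holds for the rows of $B^{-1}$.
\end{cor}

\begin{proof}
Fix a small $\eps$ and let $\eta=\eps/\sqrt n$. With probability $1-O(\eps)$ we have $\hs{B^{-1}}\le1/\eta$. On this event $N_i(\eta)\le2$, so $\eta\le\eta_i$ for all $i$. Moreover $s_n(B)\ge\eta$, so $\kappa_i(\eta)\ge\eta^2\norm{g_i}^2/2$. Our sum is then at most $2\eps^{-2}\sum_i\kappa_i\one_{\eta\le\eta_i}\one_{\kappa_i\ge\eps^2H/(2n)}$, and Proposition~\ref{main}(iii) applies. For the rows, pass to $B^t$.
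\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Put $b_m=m2^{-m}$. Let $\xi$ have density $1/4$ on $[0,1]$ and density $1/2$ on each interval $[2^m,2^m+b_m]$, $m\ge2$. All its moments of order $p\in(0,1)$ are finite. Fix $n$, choose $u$ with $\Prob(|\xi|\le u)^{n^2}\ge1/2$, and take $M=-2^m\mathrm{Id}$ with $m$ large. Consider the event that $a_{ii}\in[2^m,2^m+b_m]$ and all other entries of $A$ are bounded by $u$. These $n$ events are disjoint, and each has probability at least $b_m/4$. On the $i$-th of them, the Schur complement $1/((A+M)^{-1})_{ii}$ has modulus at most $b_m+nu^22^{1-m}\le2b_m$. So $\Prob(s_n(A+M)\le2b_m)\ge nb_m/4$, which is the claim with $\eps=2b_m\sqrt n$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Throughout this section $B=A+M$, where $M=M_n$ is an arbitrary sequence of deterministic matrices. A limit statement that holds for all such sequences holds uniformly in $M$. By the Cauchy--Schwarz inequality, $-f_M'\ge f_M^2$, that is, $(1/f_M)'\ge1$. Consequently
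\begin{equation}\label{stab}
\frac1{f_M(x)}\le1+x-\rho(M)^2\quad\text{if }0<x<\rho(M)^2,\qquad \frac1{f_M(x)}\ge1+x-\rho(M)^2\quad\text{if }x>\rho(M)^2 .
\end{equation}
We first show that $\rho(M)$ measures the density of the singular values of $B$ near zero.

\begin{prop}\label{local}
If $\Lambda=\Lambda_n\to\infty$ and $\Lambda\le n^{1/4}$, then $N_B(\Lambda/\sqrt n)/\Lambda-\rho(M)\to0$ in probability.
\end{prop}

\begin{proof}
We may assume that $\rho(M)\to\rho$. Put $\eta=\Lambda/\sqrt n$ and $k=\lfloor\sqrt\Lambda\rfloor$. Delete the last $k$ rows of $A$, $M$ and $B$, keeping the same letters for the resulting matrices. The symbols $f_M$ and $N_B$ still refer to the square matrices. Let
$$
P=\eta^2(B^tB+\eta^2)^{-1},\qquad \widetilde P=\eta^2(BB^t+\eta^2)^{-1},\qquad J=\eta^{-2}BP=\eta^{-2}\widetilde PB .
$$
Put $t=\tr P$ and $\tilde t=\tr\widetilde P=t-k$. The deletion guarantees that $t\ge k\to\infty$. Also $0\le t-N_B(\eta)\le k$, so $\E t\lesssim\Lambda$ by Theorem~\ref{thm1}. Fix $x>0$ and let $D=(M^tM+nx)^{-1}$. Then
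$$
\norm D\le(nx)^{-1},\qquad \norm{MD}\le(nx)^{-1/2},\qquad \tr D=f_M(x)+o(1).
$$
Put $w=n\tr(DP)/t\in[0,1/x]$. Since $\mathrm{Id}-P=B^tJ$ and $\tr(DP)=o_P(1)$,
\begin{equation}\label{start}
f_M(x)=\ip J{MD}+\ip A{JD}+o_P(1).
\end{equation}
We evaluate the first term using rows and the second using columns.

Let $r_i=m_i+a_i$ be the $i$-th row of $B=M+A$, let $y_i$ be the $i$-th row of $MD$, and let $R$ be the matrix $P$ formed without $r_i$. Then $t_i:=\tr R\in[t,t+1]$. From $R^{-1}=P^{-1}-\eta^{-2}r_ir_i^t$ we obtain, with $\lambda_i=\eta^{-2}\ip{r_i}{Py_i}$,
\begin{equation}\label{rankone}
Py_i=R(y_i-\lambda_ir_i),\qquad \norm{y_i-\lambda_ir_i}_R\le\norm{y_i}_P .
\end{equation}
Lemma~\ref{quad} with $E=\operatorname{span}(y_i,m_i)$ gives $|\ip{a_i}{Py_i}+\lambda_it|\le\Delta_i\norm{y_i}_P$, where $\E(\Delta_i^2/t_i)\le\delta(k)$. Thus $\sum\Delta_i^2=o_P(1)\,nt$, while $\sum\norm{y_i}_P^2\le t/(nx)$ and $\sum\lambda_i=\ip J{MD}$. Summing over $i$,
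$$
\ip{AP}{MD}=-t\ip J{MD}+o_P(1)\,t .
$$
On the other hand, $AP=\eta^2J-MP$ and $\ip{MP}{MD}=t(1-xw)$. As $\eta\to0$, it follows that
\begin{equation}\label{rows}
\ip J{MD}=1-xw+o_P(1).
\end{equation}

Now let $c_j$, $a^j$ and $D_j$ be the $j$-th columns of $B$, $A$ and $D$, and let $\widetilde R$ be the matrix $\widetilde P$ formed without $c_j$. Write $BD_j=z_j+D_{jj}c_j$, where $z_j$ is independent of $c_j$. The analogue of the identity in~\eqref{rankone} for the vector $BD_j$ has coefficient $\ip{c_j}{JD_j}=D_{jj}-(PD)_{jj}$. It reads
\begin{equation}\label{col}
\eta^2JD_j=\widetilde Rz_j+\mu_j\widetilde Rc_j,\qquad \mu_j=(PD)_{jj}.
\end{equation}
Put $\gamma_j=\norm{D_j}_P$. By~\eqref{schur}, $P_{jj}=\eta^2/(\eta^2+\norm{c_j}_{\widetilde R}^2)$. Since $|\mu_j|\le P_{jj}^{1/2}\gamma_j$, we have
$$
|\mu_j|\,\norm{c_j}_{\widetilde R}\le\eta\gamma_j,\qquad \sum_j\gamma_j^2\le\frac t{(nx)^2},\qquad \sum_j|\mu_j|\le\frac t{nx}.
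$$
As $\hs J^2\le t/\eta^2$, identity~\eqref{col} implies $\sum_j\norm{\widetilde Rz_j}^2\le4\eta^2t/(nx)^2$. The direction of $\widetilde Rz_j$ is independent of $a^j$, so by the Cauchy--Schwarz inequality
$$
\eta^{-2}\sum_j\ip{a^j}{\widetilde Rz_j}=O_P(\sqrt t/\Lambda)=o_P(1).
$$
For the second term of~\eqref{col}, let $\theta_j=\tr\widetilde R$ if $\tr\widetilde R\ge k$, and $\theta_j=0$ otherwise. Then $|\theta_j-\tilde t|\le k$ and
$$
|\ip{a^j}{\widetilde Rc_j}-\theta_j|\le\widetilde\Delta_j\norm{c_j}_{\widetilde R}.
$$
Here $\widetilde\Delta_j$ is given by Lemma~\ref{quad} in the first case and equals $\norm{a^j}_{\widetilde R}$ in the second. Thus $\E\widetilde\Delta_j^2\le\delta(k)\E(\tilde t+1)+k=o(\Lambda)$, and
$$
\eta^{-2}\Big|\sum_j\mu_j\big(\ip{a^j}{\widetilde Rc_j}-\tilde t\big)\Big|\le\eta^{-1}\sum_j\widetilde\Delta_j\gamma_j+\frac{kt}{\Lambda^2x}=o_P(1).
$$
We conclude that $\ip A{JD}=\eta^{-2}\tilde t\tr(PD)+o_P(1)=t\tilde t\,w/\Lambda^2+o_P(1)$. Together with~\eqref{start} and~\eqref{rows} this gives
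$$
f_M(x)-1=\big(t\tilde t/\Lambda^2-x\big)\,w+o_P(1).
$$
By~\eqref{stab}, the left side is eventually bounded below by a positive constant if $x<\rho^2$, and bounded above by a negative constant if $x>\rho^2$. Since $w\ge0$, we get $t\tilde t/\Lambda^2\to\rho^2$ in probability. Both $t$ and $\tilde t$ are within $k=o(\Lambda)$ of $N_B(\eta)$, and the claim follows.
\end{proof}

For an invertible $k\times k$ matrix $Y$ let $S(Y)=k^{-1}Y^{-1}(Y^{-1})^t$. For positive semidefinite $S$ let $\mathcal N_\Lambda(S)=\tr\big(\Lambda^2S(\mathrm{Id}+\Lambda^2S)^{-1}\big)$. Thus
$$
\norm{S(Y)}=\frac1{k\,s_k(Y)^2},\qquad \mathcal N_\Lambda(S(Y))=N_Y(\Lambda/\sqrt k).
$$
For two sequences of random positive semidefinite matrices we write $S\approx S'$ if $\tr S=O_P(1)$ and $\hs{S-S'}+|\tr(S-S')|=o_P(1)$. In this case
\begin{equation}\label{close}
\norm S-\norm{S'}=o_P(1),\qquad \mathcal N_\Lambda(S)-\mathcal N_\Lambda(S')=o_P(1),
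\end{equation}
provided that $\Lambda\to\infty$ slowly enough. Indeed, $\mathcal N_\Lambda(S)=\Lambda^2\tr S-\tr g(S)$ with $0\le g'(x)\le2\Lambda^4x$, so~\eqref{close} follows from the Hoffman--Wielandt inequality.

Let $\zeta$ be a random variable with distribution function $F$. We treat Gaussian noise first.

\begin{prop}\label{gauss}
Let $\Gamma$ be a standard Gaussian $k\times k$ matrix, and let $M'$ be a deterministic matrix with $\rho(M')\to\rho$ as $k\to\infty$. Then $Y=M'+\Gamma$ satisfies $\norm{S(Y)}\to\rho^2/\zeta^2$ in distribution.
\end{prop}

\begin{proof}
Suppose first that $\rho>0$. Put $\tau=\rho^2/4$ and write $Y=M''+\sqrt\tau\,\Gamma''$, where $M''=M'+\sqrt{1-\tau}\,\Gamma'$ and $\Gamma',\Gamma''$ are independent copies of $\Gamma$. By~\eqref{stab}, for large $k$,
$$
f_{M'/\sqrt{1-\tau}}(\rho^2/2)\ge(1-\tau)f_{M'}(\rho^2/2)>1 .
$$
So Proposition~\ref{local} shows that, with probability tending to one, $N_{M''}(\eta)\ge c\log k$ for $\eta=k^{-1/2}\log k$ and some $c>0$. The singular values above $\theta=k^{-1/4}$ contribute at most $2(\eta/\theta)^2N_{M''}(\theta)$ to this sum, which is $o_P(1)$ by Theorem~\ref{thm1}. Hence, with probability tending to one, $M''$ has at least $j=\lfloor\sqrt{\log k}\rfloor$ singular values below $k^{-1/4}$.

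Multiply $Y$ on the left by an orthogonal matrix depending on $M''$. This changes neither $S(Y)$ nor the conditional law of $\Gamma''$. We may therefore assume that the first $j$ rows of $Y$ are $Y_1=M_1+\sqrt\tau\,\Gamma_1$, where $\norm{M_1}\le k^{-1/4}$ with probability tending to one, and $\Gamma_1$ is a standard Gaussian matrix independent of $M_1$ and of the remaining rows $Y_2$.

Let $V$ be as in~\eqref{block}, and put $\Gamma_0=\Gamma_1V$ and $\Sigma=Y_2^+(Y_2^+)^t$. Then $\Gamma_0$ is a standard Gaussian $j\times j$ matrix independent of $(Y_2,\Gamma_1Y_2^+)$. Theorem~\ref{compare} and the standard formulas for the moments of an inverse Wishart matrix give
$$
\E\tr\Sigma\le\frac k{\tau(j-1)},\qquad \E\tr\Sigma^2\le\frac{k^2}{\tau^2j(j-1)(j-3)}.
$$
In particular, $\hs{Y_2^+}=O_P(\sqrt{k/j})$ and $\hs{\Gamma_1Y_2^+}=O_P(\sqrt k)$. By Theorem~\ref{thm1}, $\hs{\Gamma_0^{-1}}=O_P(\sqrt j)$. Since $Y_1V=\sqrt\tau\,\Gamma_0+M_1V$, we also have $\norm{\sqrt\tau(Y_1V)^{-1}-\Gamma_0^{-1}}=O_P(jk^{-1/4})$. Substituting these bounds into~\eqref{block} yields
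$$
\big\|Y^{-1}+\big[\,0,\ V\Gamma_0^{-1}\Gamma_1Y_2^+\,\big]\big\|_{\mathrm{HS}}=o_P(\sqrt k).
$$
Hence $S(Y)\approx k^{-1}V\Gamma_0^{-1}\,\Gamma_1\Sigma\Gamma_1^t\,(\Gamma_0^{-1})^tV^t$.

Condition on $Y_2$ and $\Gamma_0$. In any orthonormal basis, the entries of $Z=\Gamma_1\Sigma\Gamma_1^t-(\tr\Sigma)\mathrm{Id}$ have second moments at most $2\tr\Sigma^2$. Working in the basis of left singular vectors of $\Gamma_0$, we see that the trace and the Hilbert--Schmidt norm of $\Gamma_0^{-1}Z(\Gamma_0^{-1})^t$ are
$$
O_P\big(\hs{\Gamma_0^{-1}}^2\,\hs\Sigma\big)=O_P(k/\sqrt j)=o_P(k).
$$
Therefore
$$
S(Y)\approx\Theta^2\,V S(\Gamma_0)V^t,\qquad\text{where }\ \Theta^2=j\tr\Sigma/k .
$$

To identify $\Theta$, let $\Lambda\to\infty$ slowly. By~\eqref{close} and Proposition~\ref{local} for $Y$, we have $\mathcal N_{\Theta\Lambda}(S(\Gamma_0))/\Lambda\to\rho$ in probability. By Proposition~\ref{local} for $\Gamma_0$, we have $\mathcal N_{y\Lambda}(S(\Gamma_0))/\Lambda\to y$ in probability for each fixed $y>0$. Monotonicity in $y$ forces $\Theta\to\rho$ in probability. Edelman's theorem~\cite{E} states that $\norm{S(\Gamma_0)}\to\zeta^{-2}$ in distribution, and the claim follows from~\eqref{close}.

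Now let $\rho=0$ and fix $y\in(0,1)$. For large $k$, the continuous function $\lambda\mapsto f_{\lambda M'}(y^2)$ exceeds $1$ at $\lambda=0$ and is at most $1$ at $\lambda=1$. So $\rho(\lambda M')=y$ for some $\lambda\in[0,1]$. By Theorem~\ref{compare}, $\norm{S(Y)}$ is stochastically dominated by $\norm{S(\lambda M'+\Gamma)}$, which converges in distribution to $y^2/\zeta^2$. It remains to let $y\to0$.
\end{proof}

Next we pass to general noise by sampling.

\begin{prop}\label{weak}
If $\rho(M)\to\rho$, then $\Prob(s_n(B)\le\eps n^{-1/2})\to F(\rho\eps)$ for every fixed $\eps>0$.
\end{prop}

\begin{proof}
Let $G=B^{-1}$ have columns $g_i$. We first check that the entries of a typical column are small: for every $\theta>0$,
\begin{equation}\label{entries}
\#\{i:\ \norm{g_i}_\infty\ge\theta\}=o_P(n).
\end{equation}
Call a row of $G$ heavy if its squared norm exceeds $H$. By Corollary~\ref{flat}, for large $H$ the heavy rows contain, with probability close to one, only an arbitrarily small multiple of $n$ entries of modulus at least $\theta$. In each column having such an entry outside the heavy rows, select one. Let $E$ be the matrix of signs of the selected entries, with zeros elsewhere. Its rows have disjoint supports of size at most $H/\theta^2$, so $\norm E\le\sqrt H/\theta$. The number of selected entries is at most
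$$
\theta^{-1}\ip EG\le\sqrt H\,\theta^{-2}\sum_\alpha s_\alpha(B)^{-1}.
$$
By Theorem~\ref{thm1}, $B$ has $O_P(n^{3/4})$ singular values below $n^{1/4}$, and $\hs G=O_P(\sqrt n)$. So the last sum is $O_P(n^{7/8})$, which proves~\eqref{entries}.

Let $I$ be a uniformly random $k$-element subset of $\{1,\dots,n\}$, independent of $B$, and put $S_I=k^{-1}\sum_{i\in I}g_ig_i^t$. Its conditional mean given $B$ is $S(B)$. The terms with $\norm{g_i}^2\le H$ contribute a conditional variance of at most $H^2/k$, both to the trace and in the Hilbert--Schmidt norm. The conditional mean of the trace of the other terms is the quantity in Corollary~\ref{flat}. Hence $S(B)\approx S_I$ for any sequence $k=k_n\to\infty$.

Let the columns of the $n\times k$ matrix $V$ form an orthonormal basis of the vectors orthogonal to the rows of $B$ outside $I$, chosen as a function of these rows. Write $A_I$ and $M_I$ for the rows indexed by $I$, and put $M'=M_IV$ and $Y=M'+A_IV$. By~\eqref{block}, the columns $g_i$, $i\in I$, form the matrix $VY^{-1}$. Thus $S_I=VS(Y)V^t$.

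Fix $k$ for the moment, so that $\norm{Y^{-1}}=O_P(1)$. Let $\mathcal J$ be the set of indices of the rows of $V$ of norm at least $\theta_n$, where $\theta_n\to0$. Then $|\mathcal J|\le k/\theta_n^2$. Condition on $I$ and on the rows of $B$ outside $I$. By Lindeberg's central limit theorem and Strassen's coupling theorem, we can couple $A_I$ with a standard Gaussian $k\times n$ matrix $\widehat\Gamma$ so that the indices outside $\mathcal J$ contribute $o_P(1)$ to the product $(\widehat\Gamma-A_I)V$. The matrix $\Gamma=\widehat\Gamma V$ is standard Gaussian and independent of $M'$. For $Y'=M'+\Gamma$ we obtain
$$
Y'Y^{-1}-\mathrm{Id}=(\widehat\Gamma-A_I)VY^{-1}=O_P\big(\theta_n^{-2}\max_{i\in I}\norm{g_i}_\infty\big)+o_P(1).
$$
By~\eqref{entries}, this is $o_P(1)$ if $\theta_n\to0$ slowly enough. Hence $S(Y')-S(Y)\to0$ in probability for each fixed $k$.

By a diagonal argument, there is a sequence $k=k_n\to\infty$ with $S(B)\approx VS(Y')V^t$. Apply Proposition~\ref{local} to $B$ and, conditionally on $M'$, to $Y'$, with $\Lambda\to\infty$ slowly. In view of~\eqref{close}, this gives $\rho(M')\to\rho$ in probability. Proposition~\ref{gauss}, applied conditionally on $M'$, now shows that $\norm{S(B)}=1/(ns_n(B)^2)$ converges in distribution to $\rho^2/\zeta^2$.
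\end{proof}

It remains to treat small $\eps$. Put $p(\eps)=\Prob(s_n(B)\le\eps n^{-1/2})$.

\begin{prop}\label{small}
For every $\beta>0$ there are $\eps_0>0$ and $n_0$, depending only on $\beta$ and $\xi$, such that $|p(\eps)/\eps-p(\eps')/\eps'|\le\beta$ for all $n\ge n_0$, all $M$, and all $\eps,\eps'\in(0,\eps_0]$.
\end{prop}

\begin{proof}
Fix $0<\gamma\le1/100$ and $H\ge5$, and assume that $n>4H$ and $\eps^2H\le\gamma$. We use the notation of Section~\ref{sec3} with $\eta=\eps/\sqrt n$. Let $\mathcal E=\{s_n(B)\le\eta\}$, $G=B^{-1}$, and
$$
\Phi=\hs G,\qquad \omega_i=\frac{\norm{g_i}^2}{\Phi^2},\qquad b_i=\hs{B_i^+},\qquad q_i^2=\frac{1+\norm{(B_i^+)^tr_i}^2}n .
$$
Then $\sum_i\omega_i=1$. By~\eqref{block}, $G$ is the sum of a matrix of Hilbert--Schmidt norm $b_i$ with range orthogonal to $v_i$ and a rank one matrix of norm $\sqrt n\,q_i/|d_i|$ with range $\R v_i$. Also $g_i=v_i/d_i$. Therefore
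$$
\frac{nq_i^2}{d_i^2}\le\norm G^2\le\Phi^2=b_i^2+\frac{nq_i^2}{d_i^2},\qquad \omega_i=\frac1{nq_i^2+b_i^2d_i^2}.
$$
In particular, $|d_i|\le\eps q_i$ implies $\mathcal E$. Conversely, on $\mathcal E\cap\{b_i^2\le Hn\}$ we have $b_i^2\le\gamma\Phi^2$, and hence
\begin{equation}\label{sandwich}
|d_i|\le(1+\gamma)\eps q_i,\qquad (1-\gamma)q_i^{-2}\le n\omega_i\le q_i^{-2}.
\end{equation}

We remove four kinds of terms from the sum $p(\eps)=\sum_i\E\,\omega_i\one_{\mathcal E}$. On $\mathcal E$ we have $s_\alpha^{-2}/\Phi^2\le2\eta^2/(\eta^2+s_\alpha^2)$ for every singular value $s_\alpha$ of $B$, so $\omega_i\le2\kappa_i$. Moreover, $\E N'\one_{\mathcal E}\lesssim\eps^{3/2}$ by Proposition~\ref{main}(i) and Theorem~\ref{thm1}.
\begin{itemize}
\item The terms with $n\omega_i<1/H$ contribute at most $p(\eps)/H\lesssim\eps/H$.
\item The terms with $n\omega_i>H$ contribute $\lesssim\eps H^{-1/4}+\eps^{3/2}$, by Proposition~\ref{main}(iii).
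\item Since $b_i\le\Phi$, we have $\Prob(b_i^2>Hn)\lesssim H^{-1/2}$. So the terms with $b_i^2>Hn$ contribute $\lesssim\eps H^{-1/8}+\eps^{3/2}$, by Proposition~\ref{main}(ii).
\item Suppose that $\mathcal E$ holds and that $b_i^2\le Hn$ and $\norm{v_i}_\infty^2>1/2$ for some $i$. Then some row of $G$ has norm at least $(\sqrt{(1-\gamma)/2}-\sqrt\gamma)\Phi\ge\Phi/2$. So one of the weights $\omega_j$ of the matrix $B^t$ is at least $1/4>H/n$. By the second item applied to $B^t$, this event has probability $\lesssim\eps H^{-1/4}+\eps^{3/2}$.
\end{itemize}

Let $\mathcal G_i=\{b_i^2\le Hn,\ \norm{v_i}_\infty^2\le1/2\}$, an event determined by $B_i$. Choose a continuous, compactly supported function $\chi:(0,\infty)\to[0,1]$ equal to $1$ on $[\frac12H^{-1/2},H^{1/2}]$. Choose also a continuous function $\varphi$ with $\one_{[-1,1]}\le\varphi\le\one_{[-1-\gamma,1+\gamma]}$. Define
$$
\mathcal I(u)=\frac1n\sum_i\E\Big[\one_{\mathcal G_i}\,\frac{\chi(q_i)}{q_i^2}\,\varphi\Big(\frac{d_i}{uq_i}\Big)\Big].
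$$
By~\eqref{sandwich} and the four estimates above,
$$
(1-\gamma)\,\mathcal I\Big(\frac\eps{1+\gamma}\Big)\le p(\eps)\le\mathcal I\big((1+\gamma)\eps\big)+C\eps\big(H^{-1/8}+\sqrt\eps\big).
$$
Conditionally on $B_i$, and on the event $\mathcal G_i$, the pair $(d_i,q_i)$ satisfies the assumptions of Lemma~\ref{equi}. Hence $|\mathcal I(u)/u-\mathcal I(u')/u'|\le\gamma$ for all $u,u'$ below a threshold that depends only on $H$, $\gamma$ and $\xi$. Using $p(\eps')\lesssim\eps'$, we get for sufficiently small $\eps_0$ and all $\eps,\eps'\le\eps_0$
$$
\frac{p(\eps)}\eps\le\frac{p(\eps')}{\eps'}+C\big(\gamma+H^{-1/8}+\sqrt{\eps_0}\big).
$$
Choose $\gamma$ and $H$, then $\eps_0$, and use the symmetry between $\eps$ and $\eps'$.
\end{proof}

We can now finish the proof. Let $\delta_n$ be the supremum of $|p(\eps)-F(\rho(M)\eps)|/\eps$ over all $M$ and $\eps>0$. It is finite by Theorem~\ref{thm1}. To show that $\delta_n\to0$, it suffices to consider sequences $M_n,\eps_n$ along which $\rho(M_n)\to\rho$ and $\eps_n\to\eps_*\in[0,\infty]$.

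If $\eps_*=\infty$, the ratio is at most $1/\eps_n\to0$. If $0<\eps_*<\infty$, it tends to zero by Proposition~\ref{weak}, the monotonicity of $p$ and the continuity of $F$. Finally, let $\eps_*=0$, so that $F(\rho(M_n)\eps_n)/\eps_n\to\rho$. Given $\beta>0$, take $\eps_0$ as in Proposition~\ref{small} and so small that $|F(\rho\eps_0)/\eps_0-\rho|\le\beta$. Proposition~\ref{weak} at the point $\eps_0$ then gives $\limsup|p(\eps_n)/\eps_n-\rho|\le2\beta$. Since $\beta$ is arbitrary, Theorem~\ref{thm2} is proved.\qed

\end{document}
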